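# Sharp soliton-gas realization for the focusing nonlinear Schrödinger equation with elliptic background

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grava, Jenkins, Zhang and Zhang showed that certain reflectionless Riemann–Hilbert problems for the focusing nonlinear Schrödinger equation with elliptic background are limits of soliton problems. We extend this to general scattering data, with radiation and discrete spectrum. For two arbitrarily prescribed families of eigenvalues on the spectral bands, we find the necessary and sufficient condition under which some choice of norming constants gives convergence. When the reflection coefficient on the real line has compact support, we obtain an exponential rate and show that its order is optimal for a full gas.

## 1. Introduction and outline

We consider the focusing nonlinear Schrödinger (NLS) equation
$$iu_t+\tfrac12u_{xx}+|u|^2u=0,\qquad (x,t)\in\mathbb R^2 .$$
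Suppose that the initial datum approaches, as $x\to\pm\infty$, two elliptic travelling waves with the same spectrum. In [1] the Cauchy problem is reduced to a Riemann–Hilbert problem (RHP) with jumps on $\mathbb R$ and on two bands crossing $\mathbb R$; see also [2]. We ask when this RHP is a limit of pure soliton problems with eigenvalues on the bands.

For the Korteweg–de Vries equation, the closure of the multisoliton solutions was studied by Marchenko [3] and, through primitive potentials, in [4, 5]. That two families of poles are needed to obtain a finite-gap limit was observed in [6]. Continuum limits of soliton RHPs were established in [7, 8, 9, 10], with error $O(N^{-1})$ in [10] for one family of poles on a segment away from $\mathbb R$.

The closest result is [1, Theorem 1.5], which follows work of Girotti, Jenkins and McLaughlin on the modified Korteweg–de Vries equation announced there. It uses $4N$ equally spaced eigenvalues on two straight segments and has error $O(N^{-1/2})$. It requires that there be no radiation and no discrete spectrum, and that the jump on the bands be built from analytic functions vanishing on the real axis. We remove all of these restrictions.

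Write $f^*(z)=\overline{f(\bar z)}$, entrywise for matrices. We call a matrix function $F$ *symmetric* if $F=\sigma_2F^*\sigma_2$. Matrix norms are operator norms, and $\theta=i(xz+tz^2)$.

Let $\Sigma=\Sigma_1\cup\Sigma_2$ be the union of two disjoint, conjugation-invariant arcs, oriented upward. Each $\Sigma_\alpha^+=\Sigma_\alpha\cap\mathbb C^+$ is a simple analytic arc that leaves $\mathbb R$ transversally at a point $\kappa_\alpha$. This covers both the spectral bands and the segments of [1]. Put $\Sigma^+=\Sigma\cap\mathbb C^+$. The scattering data are:

- measurable functions $r_1,r_2$ on $\Sigma^+$, with $1+r_1r_2\ne0$ a.e.;
- a function $\rho\in L^1(\mathbb R)$ that tends to $0$ at infinity;
- a finite set $Z\subset\mathbb C^+\setminus\Sigma$, with constants $c(\lambda)\neq0$ for $\lambda\in Z$.

**RHP 1.1.** Find a symmetric matrix $M(z;x,t)$, analytic in $\Omega=\mathbb C\setminus(\mathbb R\cup\Sigma\cup Z\cup\bar Z)$, such that:

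1. $M-I$ is the sum of simple polar parts at $Z\cup\bar Z$ and the Cauchy integral of an $L^2$ density on $\mathbb R\cup\Sigma$.
2. $M_+=M_-e^{-\theta\sigma_3}Ve^{\theta\sigma_3}$ a.e., where
$$V=\frac1{1+r_1r_2}\begin{pmatrix}1-r_1r_2&2ir_2\\2ir_1&1-r_1r_2\end{pmatrix}\ \text{on }\Sigma^+,\qquad V=\begin{pmatrix}1+|\rho|^2&\bar\rho\\ \rho&1\end{pmatrix}\ \text{on }\mathbb R,$$
and $V=\sigma_2V^*\sigma_2$ on $\Sigma\cap\mathbb C^-$.
3. At each $\lambda\in Z$,
$$\operatorname*{Res}_{z=\lambda}M=\lim_{z\to\lambda}M\begin{pmatrix}0&0\\c(\lambda)e^{2\theta}&0\end{pmatrix}.\tag{1.1}$$

Throughout, $M$ denotes a solution defined for all $(x,t)$. We set $M_0=M(\cdot\,;0,0)$ and $u=2i\lim_{z\to\infty}zM_{12}$. According to [1, Theorems 1.3, 1.4 and Section 3], the step-like elliptic data considered there fall under this description.

**RHP 1.2.** Let $\Lambda_1,\Lambda_2$ be disjoint finite subsets of $\Sigma^+$, with norming constants $c(\lambda)\in\mathbb C\setminus\{0\}$. Find a symmetric rational matrix $M^{\rm sol}(z;x,t)$, equal to $I$ at infinity, whose poles in $\mathbb C^+$ are simple and lie in $\Lambda_1\cup\Lambda_2\cup Z$. It must satisfy (1.1) on $\Lambda_1\cup Z$, and
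$$\operatorname*{Res}_{z=\lambda}M^{\rm sol}=\lim_{z\to\lambda}M^{\rm sol}\begin{pmatrix}0&c(\lambda)e^{-2\theta}\\0&0\end{pmatrix},\qquad\lambda\in\Lambda_2.\tag{1.2}$$
On $Z$ the constants are those of RHP 1.1.

This problem is uniquely solvable for all $(x,t)$, and $u^{\rm sol}=2i\lim zM^{\rm sol}_{12}$ is a pure multisoliton solution [11, Appendix B]. For $Z=\emptyset$ it has the form of [1, RHP 4.1]. We define the *mass* of a finite set $\Lambda\subset\mathbb C^+$ by
$$\mathfrak m(\Lambda)=\sum_{\lambda\in\Lambda}\operatorname{Im}\lambda .$$

**Statement of the results.**

**Theorem 1.1 (Soliton-gas realization).** *Let $(\Lambda_{1,N},\Lambda_{2,N})$ be any sequence of pairs of disjoint finite subsets of $\Sigma^+$. The following are equivalent.*

1. *There are norming constants for which $M_N^{\rm sol}\to M$ locally uniformly on $\Omega\times\mathbb R^2$, and $u_N^{\rm sol}\to u$ locally uniformly on $\mathbb R^2$.*
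2. *$\mathfrak m(\Lambda_{1,N})\to\infty$ unless both $r_1$ and $\rho$ vanish a.e., and $\mathfrak m(\Lambda_{2,N})\to\infty$ unless $r_2$ vanishes a.e.*

In particular, every step-like elliptic solution constructed in [1] is a limit of multisolitons whose eigenvalues lie on its own bands and at its own discrete eigenvalues.

Now suppose that $\rho$ has compact support. Let $K=\Sigma\cup[-R,R]$, where the interval contains $\kappa_1,\kappa_2$ and $\operatorname{supp}\rho$. If $\rho=0$, we also allow $K=\Sigma$. Denote the components of $K$ (one or two) by $K_\alpha$, and put
$$\mathfrak m=\min_{j,\alpha}\mathfrak m(\Lambda_j\cap K_\alpha).$$

**Theorem 1.2 (Optimal rate).**

1. *For each compact set $E\subset\widehat{\mathbb C}\setminus(K\cup Z\cup\bar Z)$ there are $c,C>0$ with the following property. For all $\Lambda_1,\Lambda_2$ with $\mathfrak m\ge C$, there are norming constants such that, for all $(x,t)\in\mathbb R^2$,*
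$$\max_E\|M^{\rm sol}-M\|+|u^{\rm sol}-u|\le e^{C(1+|x|+|t|)-c\mathfrak m}.$$
2. *Suppose that neither $r_1$ nor $r_2$ vanishes a.e. on any $K_\alpha\cap\Sigma^+$. Then there are a compact set $E\subset\mathbb C\setminus(K\cup Z\cup\bar Z)$ and $c,C>0$ such that, for all $\Lambda_1,\Lambda_2$ and all norming constants,*
$$\max_E\|M^{\rm sol}(\cdot\,;0,0)-M_0\|\ge ce^{-C\mathfrak m}.$$

For the $4N$ eigenvalues of [1], $\mathfrak m$ is comparable to $N$. With the same eigenvalues and different norming constants, the error $O(N^{-1/2})$ therefore becomes $O(e^{-cN})$, uniformly for $|x|+|t|\le cN$. Proposition 4.2 shows that, for step-like elliptic data, the linear size of this region is also optimal. Unlike those of [1], our norming constants are not given by a closed formula. We claim no rate when $\rho$ has unbounded support.

The mass condition is a matrix analogue of the Blaschke condition in rational approximation with prescribed poles [12]. The new difficulty is to keep the determinant and the symmetry exact while assigning the poles to prescribed columns.

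Section 2 reduces the upper bounds to the construction of a local parametrix, which is carried out in Section 3. Section 4 contains the lower bounds, and Section 5 proves Theorem 1.1. Two technical lemmas are proved in the Appendix.

## 2. Reduction to a local parametrix

We use the following standard facts about RHPs on finite unions of smooth arcs and lines; see [13].

- The Cauchy integral of an $L^2$ density is $O(\operatorname{dist}^{-1/2})$ near the contour, and is bounded in $L^2$ uniformly on horizontal lines. A product of two such integrals with locally analytic factors is analytic wherever it has no jump. In particular, $\det M=1$.
- Suppose that $\det J=1$, $J-I\in L^2$, and $\|J-I\|_\infty$ is small enough. Then the normalized problem $\mathcal E_+=\mathcal E_-J$ has a unique solution. It satisfies $\det\mathcal E=1$ and $\|\mathcal E_\pm-I\|_2\le C\|J-I\|_2$, and it is symmetric if the problem is.

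A matrix $F$ of determinant one has $\|F^{-1}\|=\|F\|\ge1$. If it is also symmetric, it lies in $SU(2)$ at real points of analyticity.

### 2.1 The transfer matrix

As in the robust inverse scattering transform [14], consider
$$\Psi(z;x,t)=M(z;x,t)e^{-\theta\sigma_3}M_0(z)^{-1}.$$
The jumps and residue conditions of $Me^{-\theta\sigma_3}$ do not depend on $(x,t)$. Hence $\Psi$ is entire in $z$. It is also symmetric, with determinant one. The same holds for the matrix $\Psi^{\rm sol}$ built from $M^{\rm sol}$.

**Lemma 2.1.** *Let $H$ be analytic on $\{|z|\ge R\}\cup\{\infty\}$ and let $\Psi$ be entire, both symmetric with determinant one. Suppose that $\|H^{-1}\Psi\|\le e^\ell$ on the circles $|z|=R$ and $|z|=3R$. Then $\|\Psi\|\le e^{4\ell}$ for $|z|\le3R$, and $\|H\|\le e^{3\ell}$ for $|z|\ge R$.*

*Proof.* The function $\log\|\Psi\|$ is subharmonic and vanishes on $\mathbb R$. Let $A$ be its maximum on $|z|=3R$. In either half of the disc of radius $3R$, the harmonic measure of the semicircle at points with $|z|\le R$ is at most $\frac4\pi\arctan\frac13<\frac12$. So $\log\|\Psi\|\le A/2$ on $|z|=R$.

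It follows that $\log\|H\|\le A/2+\ell$ on $|z|=R$, and hence for all $|z|\ge R$. On $|z|=3R$ this gives $A\le A/2+2\ell$, that is, $A\le4\ell$. ∎

### 2.2 Parametrices and norming constants

Let $\rho$, $K$ and $E$ be as in Theorem 1.2. Surround each $K_\alpha$ by a level curve of the Green function of its complement. For levels close enough to zero, these curves bound conjugation-invariant analytic Jordan domains $D_\alpha$ whose closures are disjoint and avoid $E\cup Z\cup\bar Z$. Put $D=\bigcup D_\alpha$.

The boundary of $D_\alpha^+=D_\alpha\cap\mathbb C^+$ consists of an arc $\gamma_\alpha$ and a real interval $J_\alpha$. Fix a conformal map $\varphi_\alpha$ of $D_\alpha^+$ onto the unit disc $\mathbb D$, and use it to identify the two domains. For $j=1,2$, let $B_j$ be the finite Blaschke product with zeros $\varphi_\alpha(\Lambda_j\cap K_\alpha)$. Since $\varphi_\alpha$ extends conformally across the open interval $J_\alpha$,
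$$1-|\varphi_\alpha(\lambda)|\ge c\operatorname{Im}\lambda,\qquad\lambda\in K_\alpha\cap\mathbb C^+.\tag{2.1}$$
We also recall that a finite Blaschke product $B$ satisfies
$$|B(w)|\le\exp\Big(-\frac{1-|w|^2}{8}\sum_{B(a)=0}(1-|a|)\Big).\tag{2.2}$$

A *parametrix of accuracy $\delta$* in $D_\alpha^+$ is a matrix $S=T\operatorname{diag}(B_1,B_2)^{-1}$, where $T$ is bounded and analytic, $\det T=B_1B_2$, and
$$\|S-M_0\|\le\delta\ \text{ a.e. on }\gamma_\alpha,\qquad \operatorname{dist}(S,SU(2))\le\delta\ \text{ a.e. on }J_\alpha .$$

**Proposition 2.2.** *There are $\delta_0,C>0$, independent of $\Lambda_1,\Lambda_2$, with the following property. If each $D_\alpha^+$ has a parametrix of accuracy $\delta\in(0,\delta_0)$, then there are norming constants for which*
$$\max_E\|M^{\rm sol}-M\|+|u^{\rm sol}-u|\le\delta\,e^{C(1+|x|+|t|)}.$$

*Proof.* At each zero of $B_1B_2$ the matrix $T$ has rank one. Multiply $T$ on the right by a generic constant element of $SL_2(\mathbb C)$ close to $I$. Then neither column vanishes at any of these points, and the accuracy is at most $2\delta$. The two columns of $T$ are nonzero and parallel at each such point. So $S$ satisfies (1.1) on $\Lambda_1\cap K_\alpha$ and (1.2) on $\Lambda_2\cap K_\alpha$ at $(x,t)=(0,0)$, with finite nonzero constants $c(\lambda)$. We take these as the norming constants.

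Define $P=M_0$ outside $D$, $P=S$ in each $D_\alpha^+$, and $P=\sigma_2S^*\sigma_2$ in the reflected domains. On $\partial D\cup\bigcup J_\alpha$ we have $P_-P_+^{-1}=I+O(\delta)$. Solve the small-norm problem $\mathcal E_+=\mathcal E_-P_-P_+^{-1}$ on this contour.

The product $\mathcal EP$ has no jumps and is symmetric and normalized. Left multiplication by an analytic matrix preserves residue conditions, including those on $Z$. Hence $\mathcal EP=M_0^{\rm sol}:=M^{\rm sol}(\cdot\,;0,0)$. Thus $\mathcal E_0=M_0^{\rm sol}M_0^{-1}$ is analytic outside $D$, and $\|\mathcal E_0-I\|_{L^2(\partial D)}\le C\delta$.

Choose a circle enclosing $\overline D\cup Z\cup\bar Z$. On and outside it, $M_0$ and $M_0^{\rm sol}$ are bounded independently of $\Lambda_1,\Lambda_2$. We have $M^{-1}\Psi=e^{-\theta\sigma_3}M_0^{-1}$, and likewise for the soliton problem. Lemma 2.1 therefore bounds $\Psi$ and $\Psi^{\rm sol}$ inside the circle, and $M$ outside it, by $e^{C(1+|x|+|t|)}$. Since $M=\Psi M_0e^{\theta\sigma_3}$, a bound of the same form holds for $M$ on all of $E$.

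The matrix $M^{\rm sol}M^{-1}=\Psi^{\rm sol}\mathcal E_0\Psi^{-1}$ is analytic outside $D$ and equals $I$ at infinity, while $\Psi^{\rm sol}\Psi^{-1}$ is entire. So, for $z\notin\overline D$,
$$M^{\rm sol}M^{-1}(z)-I=\frac1{2\pi i}\oint_{\partial D}\frac{\big(\Psi^{\rm sol}(\mathcal E_0-I)\Psi^{-1}\big)(s)}{z-s}\,ds .$$
This gives the estimate on $E$. The coefficient of $z^{-1}$ gives the estimate for $u^{\rm sol}-u$. ∎

The proof uses the solution of RHP 1.1 only at $(0,0)$ and at the point $(x,t)$ under consideration.

## 3. Construction of the parametrix

We first approximate $M_0$ using poles of our own choice, and then move the poles to $\Lambda_1$ and $\Lambda_2$. Write $\mathbb T=\partial\mathbb D$.

### 3.1 Approximation with auxiliary poles

**Lemma 3.1.** *Let $F$ be analytic near $\mathbb T$ and symmetric, with $\det F=1$. Near $\mathbb T$, it is a finite product of matrices $Ug^{\sigma_3}U^{-1}$, where $U\in SU(2)$ is constant, $g$ is analytic and $gg^*=1$.*

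*Proof.* The map $(s_1,s_2,s_3)\mapsto e^{is_1\sigma_1}e^{is_2\sigma_2}e^{is_3\sigma_3}$ is a holomorphic chart of $SL_2(\mathbb C)$ at $I$. It intertwines complex conjugation with $X\mapsto\sigma_2\bar X\sigma_2$. So if $F$ is uniformly close to $I$, its coordinates satisfy $s_j=s_j^*$. Each $\sigma_j$ is conjugate to $\sigma_3$ under $SU(2)$, which proves the lemma in this case.

A continuous symmetric map $\mathbb T\to SL_2(\mathbb C)$ is determined by its restriction to the upper semicircle. This is an arbitrary path with endpoints in $SU(2)$. Since $SL_2(\mathbb C)$ deformation retracts onto the connected group $SU(2)$, the space of such maps is path connected.

Hence there is a chain $I=F_0,\dots,F_p=F$ of such maps with each $F_{j-1}^{-1}F_j$ as close to $I$ as we wish. Replace each intermediate $F_j$ by a Fejér mean of high order, divided by the square root of its determinant. The successive quotients are then analytic near $\mathbb T$, and the first case applies to each of them. ∎

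The next lemma combines a maximally flat filter [15] with the Fejér–Riesz completion familiar from quantum signal processing [16].

**Lemma 3.2.** *Let $F$ be as in Lemma 3.1. There are a finite set $\Pi\subset\mathbb D\setminus\mathbb R$ and constants $L_0\in\mathbb N$ and $C$ with the following property. For each $n\geq1$ there is a symmetric matrix $G_n$, meromorphic near $\overline{\mathbb D}$, with poles only in $\Pi$ and of order at most $L_0n$, such that*
$$\|G_n-F\|\le Ce^{-n}\ \text{ on }\mathbb T,\qquad|\det G_n-1|\le Ce^{-n}\ \text{ on }[-1,1].$$

*Proof.* The conclusion is preserved under finite products and under conjugation by $SU(2)$. So we may assume that $F=g^{\sigma_3}$. Put
$$\chi(v)=(1+v^2)^{1-2n}\sum_{j=0}^{n-1}\binom{2n-1}{j}v^{2j}.$$
Then $0\le\chi\le1$ on $\mathbb R$. Moreover, $1-\chi$ vanishes to order $2n$ at $0$, and $\chi$ vanishes to order $2n$ at $\infty$. Factoring the nonnegative numerator of $1-\chi^2$, we find a rational function $\nu$ with
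$$\nu\nu^*=1-\chi^2 .$$
It vanishes to order $n$ at $0$, and its only poles are at $\pm i$, of order at most $2n$.

A rational function with such poles that is bounded by $1$ on $\mathbb R$ is bounded by $|(v+i)/(v-i)|^{2n}$ in $\mathbb C^+$, and similarly in $\mathbb C^-$. It is therefore at most $9^n$ when $|v|\le\frac12$ or $|v|\ge2$. The Schwarz lemma gives
$$|1-\chi|,\ |\nu|\le e^{-n}\quad(|v|\le\tfrac1{50}),\qquad|\chi|\le e^{-n}\quad(|v|\ge50).$$

Fix $r<1$ such that $g=\sum\hat g_jw^j$ is analytic near $r^3\le|w|\le1$, and fix $k$ with $r^k\le\frac1{50}$. Substitute $v=(r/w)^k$ in $\chi$ and $\nu$. Their poles become fixed nonreal points of the circle $|w|=r$.

The truncation $g_n=\sum_{j\ge-kn}\hat g_jw^j$ equals $g+O(e^{-n})$ on $r^2\le|w|\le1$. The product $h=g_n\chi$ is analytic at $0$, because $\chi$ vanishes there to order $2kn$. Since $h=O(e^{-n})$ on $|w|=r^2$, the same bound holds on $|w|\le r^2$. Define
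$$G_n=\begin{pmatrix}h&-\nu^*\\ \nu&h^*\end{pmatrix}.$$
On $\mathbb T$ this is $g^{\sigma_3}+O(e^{-n})$. Also $\det G_n-1=hh^*-\chi^2$. For $|w|\le r^2$ both terms are $O(e^{-2n})$. For real $w$ with $r^2\le|w|\le1$, their difference is $\chi^2(g_ng_n^*-1)=O(e^{-n})$. ∎

### 3.2 Moving the poles

**Lemma 3.3.** *Let $b$ be a finite Blaschke product and let $A\geq1$. There are $L,C,n_0$ such that the following holds for $n\ge n_0$. Suppose that $X$ is analytic in $\mathbb D$, with*
$$\|X\|\le A,\qquad|\det X-b^{2n}|\le Ae^{-n}.$$
*Let $B_1,B_2$ be finite Blaschke products with $\sum_{B_j(a)=0}(1-|a|)\ge Ln$ for $j=1,2$. Then there is a bounded analytic matrix $T$ such that*
$$\det T=B_1B_2,\qquad\|T\operatorname{diag}(B_1,B_2)^{-1}-b^{-n}X\|\le Ce^{-n}\ \text{ a.e. on }\mathbb T .$$

*Proof.* Put $\varepsilon=e^{-n}$, and let $X_1,X_2$ be the columns of $X$. Fix $\tau\in(0,1)$ such that $|b|\ge e^{-1/4}$ for $\tau\le|w|\le1$.

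*Step 1: a column without small values.* The map $X_2$ is Lipschitz on $|w|\le\tau$, with a constant independent of $n$. So the $\varepsilon^3$-neighbourhood of its image in $\mathbb C^2$ has volume $O(\varepsilon^6)$. For large $n$ this is less than the volume of a ball of radius $\varepsilon$. Hence there is a constant vector $e$ with $|e|\le\varepsilon$ such that $Y=X_2+e$ satisfies $|Y|\ge\varepsilon^3$ on $|w|\le\tau$.

Put $\psi=\det(X_1,Y)=b^{2n}+O(\varepsilon)$. For $\tau\le|w|<1$ we have $|\psi|\ge\frac12\varepsilon^{1/2}$. So $|Y|\ge\varepsilon^3$ throughout $\mathbb D$.

*Step 2: a Bézout identity.* We use the $\bar\partial$ argument of [17]. Take $\beta\in C_c^\infty(\mathbb D)$ equal to $1$ near $|w|\le\tau$. Write $Y=(y_1,y_2)^T$ and set
$$W_0=\beta\,\frac{(-\bar y_2,\bar y_1)^T}{|Y|^2}-(1-\beta)\frac{X_1}{\psi}.$$
Then $\det(Y,W_0)=1$. Hence $\bar\partial W_0=fY$, where $f$ has compact support and $f=O(\varepsilon^{-9})$. The vector $W=W_0-\big(f*\frac1{\pi w}\big)Y$ is analytic, and
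$$\det(Y,W)=1,\qquad W=O(\varepsilon^{-9}).$$

*Step 3: scalar approximation.* The functions
$$f_1=\frac{B_1}{b^n\psi},\qquad f_2=\frac{B_2b^n}{\psi}$$
are bounded and analytic on $\tau\le|w|<1$. By (2.2), we can fix $L$ so that $|B_j|\le\varepsilon^{13}$ on $|w|=\tau$. Then $f_j=O(\varepsilon^{12})$ on that circle.

Let $a_j$ be the part of the Laurent series of $f_j$ with nonnegative powers. The remainder is a Cauchy integral over $|w|=\tau$. So $a_j$ is bounded and analytic in $\mathbb D$, and $a_j=f_j+O(\varepsilon^{12})$ on $\mathbb T$. Since $|\psi|=1+O(\varepsilon)$ on $\mathbb T$ and $f_1f_2\psi^2=B_1B_2$, the maximum principle gives
$$a_j=O(1),\qquad d:=B_1B_2-a_1a_2\psi^2=O(\varepsilon^{12})\qquad\text{in }\mathbb D .$$

*Step 4: the exact determinant.* With $q=\det(X_1,W)$, define the columns of $T$ by
$$T_1=a_1\psi X_1+\varepsilon Y,\qquad T_2=a_2Y+d\,\widetilde W,\qquad\widetilde W=\varepsilon^{-1}W+\varepsilon^{-2}a_1qX_1 .$$
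Then
$$\det(T_1,\widetilde W)=\varepsilon^{-1}(a_1\psi q+\varepsilon)-\varepsilon^{-1}a_1q\psi=1 .$$
Therefore $\det T=a_1a_2\psi^2+d=B_1B_2$. Finally, $d\,\widetilde W=O(\varepsilon)$, so on $\mathbb T$
$$T_1/B_1=b^{-n}X_1+O(\varepsilon),\qquad T_2/B_2=b^nY/\psi+O(\varepsilon)=b^{-n}X_2+O(\varepsilon).\qquad∎$$

### 3.3 Proof of Theorem 1.2, part 1

Let $\omega:D_\alpha\to\mathbb D$ be a conformal map that commutes with conjugation. It extends analytically across $\partial D_\alpha$. Apply Lemma 3.2 to $F=M_0\circ\omega^{-1}$.

The matrix $G=G_n\circ\omega$ is within $O(e^{-n})$ of $M_0$ on $\gamma_\alpha$. On $J_\alpha$ it is symmetric with determinant $1+O(e^{-n})$, and hence within $O(e^{-n})$ of $SU(2)$.

Identify $D_\alpha^+$ with $\mathbb D$ through $\varphi_\alpha$. Let $b$ be the Blaschke product with zeros of multiplicity $L_0$ at the points of $\omega^{-1}(\Pi)\cap D_\alpha^+$. By the maximum principle, $X=b^nG$ satisfies the hypotheses of Lemma 3.3, with $A$ independent of $n$.

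By (2.1), the condition on $B_1,B_2$ holds for $n=\lfloor c\mathfrak m\rfloor$ if $c>0$ is small enough. Lemma 3.3 then provides a parametrix of accuracy $Ce^{-c\mathfrak m}$, and Proposition 2.2 completes the proof. ∎

## 4. Lower bounds

### 4.1 The rate

For a finite set $\Lambda\subset\mathbb C^+$, put $\mathcal B_\Lambda(z)=\prod_{\lambda\in\Lambda}\frac{z-\lambda}{z-\bar\lambda}$. In $\mathbb C^+$,
$$-\log|\mathcal B_\Lambda(z)|=\frac12\sum_{\lambda\in\Lambda}\log\Big(1+\frac{4\operatorname{Im}z\operatorname{Im}\lambda}{|z-\lambda|^2}\Big).\tag{4.1}$$
Let $e_1,e_2$ be the standard basis vectors. The next lemma does not require $\rho$ to have compact support.

**Lemma 4.1.** *Let $\mathcal U\subset\mathbb C^+\setminus Z$ be open, and suppose that $r_j$ does not vanish a.e. on $\mathcal U\cap\Sigma$. There is a compact set $E_0\subset\mathcal U\setminus\Sigma$ such that, for each $A>0$, there are $c,C>0$ with the following property. If $\Lambda\subset\Sigma^+$ is finite and $F$ is a meromorphic vector with $|\mathcal B_\Lambda F|\le A$ in $\mathcal U$, then*
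$$\max_{E_0}|F-M_0e_j|\ge ce^{-C\mathfrak m(\Lambda)}.$$

*Proof.* On $\Sigma^+$ we have $(V-I)e_j\neq0$ wherever $r_j\ne0$. So some entry $f$ of $M_0e_j$ has a jump $\Delta=f_+-f_-$ that is nonzero on a subset of $\mathcal U\cap\Sigma$ of positive measure.

Choose a conformal coordinate $s$ on part of $\mathcal U$ in which $\Sigma$ is the real axis. We arrange that it covers a neighbourhood of the rectangle $|\operatorname{Re}s|\le5$, $|\operatorname{Im}s|\le1$, and that $\Delta$ does not vanish a.e. on $[-1,1]$. Fix $\xi_0\in\mathbb R$ with
$$\gamma:=\Big|\int_{-1}^1\Delta(s)e^{i\xi_0s}\,ds\Big|>0 .$$
Let $E_0$ be the two horizontal sides of the rectangle. Let $\tilde f$ be the entry of $F$ corresponding to $f$, and put $\varepsilon=\max_{E_0}|\tilde f-f|$ and $m=\mathfrak m(\Lambda)$.

The poles of $\tilde f$ in the rectangle are simple and real in the coordinate $s$, and their number is $p\le Cm$. By (4.1),
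$$\int_{4\le|\sigma|\le5}\ \max_{|y|\le1}\big(-\log|\mathcal B_\Lambda|\big)(\sigma+iy)\,d\sigma\le Cm .$$
Indeed, a point $\lambda$ near the rectangle has $\operatorname{Im}\lambda\ge c$ and contributes an integrable logarithm, while any other point contributes $O(\operatorname{Im}\lambda)$. Hence there are $s_\pm\in\pm[4,5]$ such that $|\tilde f|\le Ae^{Cm}$ on the vertical segments $\operatorname{Re}s=s_\pm$.

For large $\ell$, put
$$k(s)=\sqrt{\ell/\pi}\int_{-1}^1e^{-\ell(s-y)^2}dy,\qquad \Phi(\xi)=\int_{s_-}^{s_+}\Delta(s)k(s)e^{i\xi s}\,ds .$$
On the real axis, $0\le k\le1$, and $k$ tends a.e. to the indicator function of $[-1,1]$ as $\ell\to\infty$. Thus $\|\Phi\|_{L^2(\mathbb R)}\le C$, and $|\Phi(\xi_0)|\ge\gamma/2$ for large $\ell$. Moreover, $|k|\le e^\ell$ on $E_0$, and $|k|\le e^{-8\ell}$ on the two vertical segments.

Integrate $(\tilde f-f)ke^{i\xi s}$ around the rectangle bounded by these four sides. The residue theorem gives an exponential sum $g$ with at most $p$ terms such that
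$$|\Phi(\xi)-g(\xi)|\le C\delta\quad\text{for real }|\xi|\le2\ell,\qquad\delta=\varepsilon e^{3\ell}+e^{Cm-6\ell}.$$

We now use a Nikolskii inequality for translation-invariant spaces [18]:
$$|g(\xi_0)|^2\le\frac p\ell\int_{\xi_0-\ell}^{\xi_0+\ell}|g|^2 .$$
To prove it, take an orthonormal basis $g_i$, in $L^2(0,\ell)$, of the span of the exponentials. At some point of $[0,\ell]$ we have $\sum|g_i|^2\le p/\ell$. Apply the Cauchy–Schwarz inequality at that point and translate it to $\xi_0$.

Combining these estimates for $\ell\ge|\xi_0|$, we obtain
$$\gamma/2\le C(m/\ell)^{1/2}+C(1+m)^{1/2}\delta .$$
Take $\ell=L(1+m)$ with $L$ large and fixed. The terms not containing $\varepsilon$ then total at most $\gamma/4$, and the lower bound for $\varepsilon$ follows. ∎

*Proof of Theorem 1.2, part 2.* Choose domains $D_\alpha$ as in Section 2.2. Let $E$ be the union of $\partial D$ and the sets $E_0$ given by Lemma 4.1 for $\mathcal U=D_\alpha^+$ and $j=1,2$. We may assume that the error on $E$ is at most $1$.

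Choose $j,\alpha$ attaining the minimum in the definition of $\mathfrak m$, and let $\Lambda=\Lambda_j\cap K_\alpha$. The vector $\mathcal B_\Lambda M_0^{\rm sol}e_j$ is analytic in $D_\alpha^+$. It has norm $1$ on $J_\alpha$, and norm at most $1+\max_{\partial D}\|M_0\|$ on $\gamma_\alpha$. By the maximum principle, Lemma 4.1 applies. ∎

### 4.2 The region of approximation

**Proposition 4.2.** *In the setting of Theorem 1.2, suppose that for some $\eta>0$ and all large $y$, the integral of $|u(\cdot,0)|^2$ over each of $[0,y]$ and $[-y,0]$ is at least $\eta y$. (This holds for step-like elliptic data.) Fix a circle enclosing $K\cup Z\cup\bar Z$. If $\|M_0^{\rm sol}-M_0\|\le1$ on this circle, and $|u^{\rm sol}(x,0)-u(x,0)|\le\sqrt\eta/2$ for $|x|\le y$, then*
$$y\le C\big(1+\min_j\mathfrak m(\Lambda_j)\big).$$

*Proof.* Put $a(x)=2i\lim_{z\to\infty}z\big(M_{11}^{\rm sol}(z;x,0)-1\big)$. The Zakharov–Shabat equation gives $a'=|u^{\rm sol}|^2$, and the hypothesis on the circle gives $|a(0)|\le C$.

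All residue conditions of $M^{\rm sol}\mathcal B_{\Lambda_2}^{-\sigma_3}$ in $\mathbb C^+$ have the form (1.1), so this matrix tends to $I$ as $x\to+\infty$. Similarly, $M^{\rm sol}\mathcal B_{\Lambda_1\cup Z}^{\sigma_3}\to I$ as $x\to-\infty$. Therefore
$$\int_0^\infty|u^{\rm sol}|^2dx=4\mathfrak m(\Lambda_2)-a(0),\qquad\int_{-\infty}^0|u^{\rm sol}|^2dx=4\mathfrak m(\Lambda_1\cup Z)+a(0).$$
For large $y$, both integrals are at least $\eta y/4$. ∎

## 5. Proof of Theorem 1.1

Symmetry and $\det M_0=1$ give $M_{0,-}^{-1}=M_{0,+}^\dagger$ on $\mathbb R$. Hence $V=M_{0,+}^\dagger M_{0,+}$ there, and
$$|M_{0,+}e_1|^2=1+|\rho|^2,\qquad|M_{0,+}e_2|^2=1\qquad\text{a.e. on }\mathbb R.\tag{5.1}$$

*Necessity.* Assume statement 1, and suppose that $\mathfrak m(\Lambda_{j,N})$ is bounded along a subsequence. The matrix $M_N^{\rm sol}(\cdot\,;0,0)$ is unitary on $\mathbb R$, so the maximum principle gives
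$$|\mathcal B_{\Lambda_{j,N}\cup Z}\,M_N^{\rm sol}(\cdot\,;0,0)e_j|\le1\quad\text{in }\mathbb C^+.$$
If $r_j$ did not vanish a.e., Lemma 4.1 on a small disc would contradict convergence. So $r_j=0$.

By (4.1), the same inequality gives $|M_0(z)e_j|\le e^{C\operatorname{Im}z}$ for $z\in\mathbb C^+$ near any real point other than $\kappa_1,\kappa_2$. When $j=1$, (5.1) then forces $\rho=0$.

*Sufficiency.* We need two lemmas, which are proved in the Appendix.

**Lemma 5.1.** *Let $Q\subset\mathbb R^2$ be compact. For large $R$, RHP 1.1 with $\rho$ replaced by $\rho\mathbf 1_{[-R,R]}$ has a solution $M^R$ for all $(x,t)\in Q$. As $R\to\infty$, $M^R\to M$ uniformly on compact subsets of $\Omega\times Q$, and the corresponding potentials converge uniformly on $Q$.*

**Lemma 5.2.** *Let $\rho$ have compact support, let $K=\Sigma\cup[-R,R]$, and let $\delta>0$. If $r_2=0$, a parametrix of accuracy $\delta$ exists whenever $\mathfrak m(\Lambda_1)$ is large enough, whatever $\Lambda_2$ is. If $r_1=0$ and $\rho=0$, the same holds with $\Lambda_1$ and $\Lambda_2$ exchanged.*

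Assume statement 2. Exhaust $\Omega$ by compact sets $E_k$, and let $Q_k=\{|x|+|t|\le k\}$. By Lemma 5.1, choose $R$ so that truncation changes $M$ and $u$ by at most $1/k$ on $E_k\times Q_k$.

For the truncated data take $K=\Sigma\cup[-R,R]$, which is connected. For each $\delta>0$, a parametrix of accuracy $\delta$ exists for all large $N$:

- If both masses tend to infinity, this follows from Section 3.3.
- If $r_2=0$ and $\mathfrak m(\Lambda_{1,N})\to\infty$, or if $r_1=0$, $\rho=0$ and $\mathfrak m(\Lambda_{2,N})\to\infty$, it follows from Lemma 5.2.
- If $r_1,r_2,\rho$ all vanish, take $S=M_0$.

These cases cover statement 2. By Proposition 2.2, there is $N_k$ such that for every $N\ge N_k$ some choice of norming constants gives total error at most $2/k$ on $E_k\times Q_k$. Take $N_k$ strictly increasing, and use the $k$-th choice for $N_k\le N<N_{k+1}$. ∎

## Appendix

### A.1 Proof of Lemma 5.1

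Write $V_\theta=e^{-\theta\sigma_3}Ve^{\theta\sigma_3}$. Choose $R_0$ so that $\Sigma\cup Z$ lies in $|z|<R_0$, and so that $V_\theta$ satisfies the small-norm condition for real $|z|>R_0$. For $R_0<R\le\infty$, let $T^R$ solve the normalized problem with jump $V_\theta$ on $\{z\in\mathbb R:R_0<|z|<R\}$. The norms $\|T^R_\pm-I\|_2$ are bounded uniformly in $R,x,t$.

The matrix $G^R=T^R(T^\infty)^{-1}$ jumps only for $|z|>R$. There
$$G_+^R-G_-^R=T_-^R(V_\theta^{-1}-I)(T_-^\infty)^{-1},$$
which tends to $0$ in $L^1$ as $R\to\infty$, uniformly in $(x,t)$. Hence $G^R\to I$ locally uniformly in $\mathbb C$, and its coefficient of $z^{-1}$ at infinity tends to $0$.

The matrix $H=M(T^\infty)^{-1}$ is analytic for $|z|>R_0$, including at infinity. The function $H^{-1}\Psi=T^\infty e^{-\theta\sigma_3}M_0^{-1}$ is analytic for $R_0<|z|<\infty$. Its $L^1$ norm on each compact annulus is bounded uniformly for $(x,t)\in Q$. It is therefore uniformly bounded on the circles of radii $2R_0$ and $6R_0$. By Lemma 2.1, $H$ is uniformly bounded for $|z|\ge2R_0$.

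Consequently $HG^RH^{-1}\to I$ uniformly on $|z|=2R_0$. For large $R$, solve the small-norm problem $\mathcal E_{\rm in}=\mathcal E_{\rm out}HG^RH^{-1}$ on this circle, and put
$$M^R=\mathcal E_{\rm in}M\quad(|z|<2R_0),\qquad M^R=\mathcal E_{\rm out}HT^R\quad(|z|>2R_0).$$
The two expressions agree on the circle, and $M^R$ solves the truncated problem.

Outside the circle, $M^RM^{-1}=\mathcal E_{\rm out}HG^RH^{-1}$. This tends to $I$ on every larger circle, and its coefficient of $z^{-1}$ at infinity tends to $0$. Since $M^RM^{-1}$ is analytic in $|z|<R$, the maximum principle completes the proof. ∎

### A.2 Proof of Lemma 5.2

Suppose that $r_2=0$. The set $K$ is connected, so we drop the index $\alpha$. The column $y=M_0e_2$ is analytic in $\mathbb C^+$, and $|y_+|=1$ a.e. on $\mathbb R$ by (5.1). We have
$$\|M_0\|^{-1}\le|y|\le\|M_0\|.\tag{A.1}$$
Since $\|M_0\|=O(\operatorname{dist}(z,\Sigma)^{-1/2})$ near points of $\Sigma^+$, this shows that $y$ has no zeros in $\mathbb C^+\setminus Z$.

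Let $J'$ be a bounded open interval containing $\overline J$, and put $y_\eta(z)=y(z+i\eta)$. By (A.1), $\log|y_\eta|$ is bounded in $L^2(J')$ as $\eta\downarrow0$. It tends to $0$ a.e., and hence in $L^1(J')$. Near the endpoints of $J$, where $y$ is analytic across $\mathbb R$, it tends to $0$ in $C^1$. Define
$$\tilde y(z)=y_\eta(z)\exp\Big(-\frac1{\pi i}\int_{J'}\frac{\log|y_\eta(s)|}{s-z}\,ds\Big).$$
For small $\eta$, this vector extends analytically and without zeros to a neighbourhood of $\overline{D^+}$. It has norm $1$ on $J$, and it tends to $y$ uniformly on $\gamma$ as $\eta\downarrow0$.

For a nonzero vector $v$, write $v^\perp=(\bar v_2,-\bar v_1)^T/|v|^2$, so that $\det(v^\perp,v)=1$. On $\gamma$ we have $M_0e_1=y^\perp+f_0y$. The function $f_0$ is continuous and vanishes at the ends of $\gamma$, where $M_0\in SU(2)$. Extend it by zero to $J$, and put $\sigma=\tilde y^\perp+f_0\tilde y$. The matrix $(\sigma,\tilde y)$ lies in $SU(2)$ on $J$. Fix $\eta$ so that it is within $\delta/2$ of $M_0$ on $\gamma$.

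Since $\tilde y$ has no zeros, there is a vector $W$, analytic near $\overline{D^+}$, with $\det(W,\tilde y)=1$. Then $\sigma=W+f\tilde y$ on $\partial D^+$, with $f$ continuous. In the coordinate $w\in\mathbb D$, choose a Laurent polynomial $p$ such that $|f-p|\,|\tilde y|\le\delta/4$ on $\mathbb T$.

Let $a$ be $B_1p$ minus its principal part at $0$. By (2.1) and (2.2), $a/B_1-p\to0$ uniformly on $\mathbb T$ as $\mathfrak m(\Lambda_1)\to\infty$. The matrix
$$T=(B_1W+a\tilde y,\ B_2\tilde y)$$
has determinant $B_1B_2$. It gives $S=(W+a\tilde y/B_1,\ \tilde y)$, which is a parametrix of accuracy $\delta$ once $\mathfrak m(\Lambda_1)$ is large.

If $r_1=0$ and $\rho=0$, the first column of $M_0$ is analytic in $\mathbb C^+\setminus Z$ and has norm $1$ on $\mathbb R$. The same argument applies with the columns exchanged. ∎
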